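# Quantum monodromy of prolate spheroidal harmonics without the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawson, Dullin and Nguyen proved that the joint spectrum of the prolate spheroidal harmonics has monodromy of index 2 in the semiclassical limit $\gamma\to\infty$. We replace this by statements at finite $\gamma$. One explicit quantisation rule gives every eigenvalue with absolute error at most 1, for all degrees, orders and bandwidths. In exact lattice coordinates, the monodromy along a loop is twice a difference of Slepian's concentration eigenvalues. The discrete spectrum itself has index 2 for every $\gamma\ge4$. We also determine all the concentration eigenvalues with relative error $O(\log\gamma/\gamma)$, uniformly in the index.

## 1. Introduction

Fix $\gamma>0$ and consider
$$-\big((1-x^2)\psi'\big)'+\Big(\frac{m^2}{1-x^2}-\gamma^2(1-x^2)\Big)\psi=g\psi .\tag{1}$$
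For real $m\ge0$, the eigenvalues $g_m^m<g_{m+1}^m<\cdots$ are the values of $g$ admitting a solution $(1-x^2)^{m/2}v$ with $v\not\equiv0$ analytic on $[-1,1]$. For $g=g_{m+n}^m$, the function $v$ has parity $(-1)^n$ and $n$ zeros in $(-1,1)$. The min–max principle gives
$$l(l+1)-\gamma^2\le g_l^m\le l(l+1),\qquad g_l^m<g_{l+1}^{m+1}.\tag{2}$$
The joint spectrum is $\Sigma=\{(m,g_l^{|m|}):m,l\in\mathbb Z,\ l\ge|m|\}$.

Slepian's concentration eigenvalues $1>\mu_0>\mu_1>\cdots>0$ are the eigenvalues of the kernel $\sin\gamma(x-y)/\pi(x-y)$ on $[-1,1]$.

### Known results

Dawson, Dullin and Nguyen [1] show that the classical limit of (1) has a doubly pinched focus-focus fibre over $(m,g)=(0,0)$. By Vũ Ngọc's theorem [3], $\Sigma$ then has monodromy of index 2 as $\gamma\to\infty$. They give no error bounds, and remark heuristically that the effect persists "down to say $\gamma=4$". Their sequel [2] extends the picture to the confluent Heun equation.

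Near a focus-focus value, Vũ Ngọc [4] gives singular Bohr–Sommerfeld rules, containing a Gamma function, to all orders. These are local and asymptotic, with unspecified constants. Large-$\gamma$ expansions for (1) in various parameter ranges are in [5, 6]. For $m=0$, $l\ge2$ and all $\gamma$, Bonami and Karoui [8, Theorem 1], extending Osipov [7], prove $l<I(0,g_l^0)<l+1$, where $I$ is the action defined below. This locates $g_l^0$ to about one level spacing. Their sharper estimates require $g_l^0>0$ and degenerate at the focus-focus value.

Asymptotics of $\mu_l$ are known for fixed $l$ [11], for fixed $\gamma$ [12], and in the plunge region [13]. For $l\ge2\gamma/\pi$, Bonami and Karoui [9] find $\log\mu_l$ up to $O(\log l)$. Before the plunge, Kulikov [14] finds $\log(1-\mu_l)$ up to a constant factor. Further bounds are in [15, 16].

### New results

For $m\ge0$ and $\lambda>m^2-\gamma^2$ put
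$$P(x)=\gamma^2+\frac{\lambda}{1-x^2}-\frac{m^2}{(1-x^2)^2},$$
$$I(m,\lambda)=\frac1\pi\int_{-1}^1\sqrt{\max(P,0)}\,dx,\qquad \eta(m,\lambda)=\frac1\pi\int_0^\infty\big(\sqrt{P(iy)}-\gamma\big)\,dy .$$
For $\operatorname{Re}z\ge0$ put
$$R(z)=\log\Gamma(\tfrac12+z)-z\log z+z-\tfrac12\log2\pi=-\int_0^\infty e^{-zt}\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)\frac{dt}t .$$
The integral follows from Binet's formula and the duplication formula. It shows that $|R(z)|\le|R(0)|=\frac12\log2$.

**Theorem 1 (global quantisation).** *For every $\gamma>0$, $m\ge0$ and $l\in m+\mathbb N_0$, the equation*
$$I(m,\lambda)-\frac2\pi\operatorname{Im}R\Big(\frac m2+i\eta(m,\lambda)\Big)=l-m+\frac12\tag{3}$$
*has a solution $\lambda$, and every solution satisfies $|g_l^m-\lambda|\le1$.*

No parameter is assumed large, and neither the focus-focus value nor the boundary of the spectrum is excluded. The constant 1 cannot be lowered below $1/4$, even as $\gamma\to\infty$. The semiclassical monodromy of [1] is a consequence (§5).

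The next theorem concerns the phase shift $-\pi L/2$ of (1) on $x>1$, defined in §2.

**Theorem 2 (exact monodromy).** *For every $\gamma>0$, the function $L(m,g)$ is real analytic on $[0,\infty)\times\mathbb R$, with $\partial_gL>0$ and $\partial_mL>0$. Moreover:*

*(a) $L(m,g_l^m)=l$ for all $m\ge0$ and $l\in m+\mathbb N_0$.*

*(b) The function $\mu(g)=\partial_mL(0,g)$ is strictly decreasing on $[-\gamma^2,\infty)$, with values in $(0,1)$, and $\mu(g_l^0)=\mu_l$.*

*(c) If $-\gamma^2\le g_-<0<g_+$, then $k=2\mu(g_-)-2\mu(g_+)$ satisfies*
$$0<2-k<2\exp\frac{\pi(2g_-+1)}{4\gamma}+2\exp\frac{-\pi g_+}{2\sqrt{\gamma^2+g_+}} .$$

The number $k$ is the monodromy in the following sense. On each half-plane $\pm m\ge0$, the chart $(m,L(|m|,g))$ carries $\Sigma$ exactly onto the integer points with $l\ge|m|$. Pulling back $(0,1)$ and $(1,0)$ gives a unit cell $v_1,v_2^\pm$. Transport a vector within a half-plane by keeping its components constant, and leave the vector unchanged when it crosses the axis. With the classical action $I+|m|$ in place of $L$, this is the usual classical transport.

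On the axis $v_2^-=v_2^++2\mu(g)v_1$. A counterclockwise loop crossing the axis at $g_-<g_+$ therefore gives $v_1\mapsto v_1$ and $v_2\mapsto v_2+kv_1$. For crossings at $g_i^0<g_j^0$,
$$k=2(\mu_i-\mu_j).$$
So the plunge of Slepian's eigenvalues from 1 to 0 is the profile of the lattice defect. For a fixed classical loop, $|g_\pm|$ are proportional to $\gamma^2$, and $2-k$ is exponentially small in $\gamma$.

Monodromy can also be read from the point set alone, without the interpolating function $L$. Put
$$\nu_l=\frac{g_{l+1}^0-g_{l+1}^1}{g_{l+1}^0-g_l^0}.$$
Take $v_1=(0,g_{l+1}^0-g_l^0)$, and let $v_2^-,v_2^+$ be the steps of the row of degree $l+1$ into and out of the axis. Then $v_2^-=v_2^++2\nu_lv_1$. Move cells along the rows and columns in each half-plane, as in [1], and pass to the nearest lattice vector at the axis. A loop through the gaps $i<j$ then has the *discrete index* $[2\nu_i]-[2\nu_j]$, where $[\,\cdot\,]$ denotes the nearest integer.

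**Theorem 3 (the discrete spectrum).**

*(a) For every $\gamma>0$, adjacent columns interlace: $g_l^m<g_{l+1}^{m+1}<g_{l+1}^m$. Also*
$$g_{l+1}^1-g_l^0\le\frac{2\gamma^2}{|g_l^0|}\quad\text{if }g_l^0<0,\qquad g_l^0-g_l^1\le\frac{\gamma^2}{g_l^0}\quad\text{if }g_l^0>0 .$$

*(b) If $\gamma\ge4$ and $j\ge\gamma^2$, then $\frac34<\nu_0<1$ and $0<\nu_j<\frac14$. Hence the loop through the gaps $0$ and $j$ has discrete index 2.*

This proves a precise form of the remark in [1]. Some lower bound on $\gamma$ is necessary, since $\nu_l\to0$ as $\gamma\to0$ by (2).

Finally, put $\Phi(\lambda)=2\pi\eta(0,\lambda)-R(I(0,\lambda))$ for $\lambda>-\gamma^2$.

**Theorem 4 (the profile).** *For every $\gamma>0$ and $g\ge-\gamma^2$,*
$$\Phi(g-1)\le\log\frac{1-\mu(g)}{\mu(g)}\le\Phi(g+1),\tag{4}$$
*where the lower bound is asserted when $g-1>-\gamma^2$. If $\lambda_l$ solves (3) with $m=0$, then as $\gamma\to\infty$, uniformly in all $l\ge0$,*
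$$\frac{1-\mu_l}{\mu_l}=e^{\Phi(\lambda_l)}\Big(1+O\Big(\frac{\log\gamma}\gamma\Big)\Big).\tag{5}$$

To my knowledge, Theorems 1 and 4, the monodromy formula with its bounds, and the estimates in Theorem 3 are new. For integer $m$, Theorem 2(a) is essentially the classical asymptotics of radial spheroidal functions [21, §30.11]. Rehan and Bremer [17] use a related phase function as a continuous index for $m=0$. Dullin and Waalkens [18] connected phase shifts with monodromy in central scattering. Comparison with the Coulomb and Weber equations is classical [5, 19]. The key observation here is that the Liouville maps to these equations are *univalent*, so the Grunsky inequalities bound the error independently of all parameters.

## 2. The phase shift

Write $W(f,h)=fh'-f'h$. The substitution $w=|1-x^2|^{1/2}\psi$ turns (1) into
$$w''+Q_{m,g}w=0,\qquad Q_{m,g}=\gamma^2-\frac g{x^2-1}+\frac{1-m^2}{(x^2-1)^2}.$$
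We use two standard solutions [19, Chapters 5 and 7].

- The Frobenius solution is $u=(x^2-1)^{(1+m)/2}v$, where $v$ is analytic at 1 and $v(1)=1$. It is analytic in $(m,g)$ for $\operatorname{Re}m>-1$.
- The Jost solution $E$ is defined on the closed upper half-plane minus $\pm1$. It satisfies $e^{-i\gamma x}(E,E')\to(1,i\gamma)$ as $x\to\infty$ there, locally uniformly in complex $(m,g)$. It is entire in $(m,g)$.

Take real parameters. On $x>1$, let $\theta$ be the continuous argument of $u'/\gamma+iu$ with $\theta(1+)=0$. Then $\theta'=\gamma+\gamma^{-1}(Q_{m,g}-\gamma^2)\sin^2\theta$. Hence
$$L(m,g)=\frac2\pi\lim_{x\to\infty}(\gamma x-\theta(x))$$
exists and is continuous in $(m,g,\gamma)$. For some $A>0$,
$$u=A\operatorname{Im}(e^{-i\pi L/2}E)=A\sin(\gamma x-\pi L/2)+o(1),\qquad W(u,E)=-A\gamma e^{i\pi L/2}.\tag{6}$$
The last formula shows that $A$ and $L$ are real analytic.

If a function $w$ has zeros $x_1<x_2<\cdots$ in $(1,\infty)$, put
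$$L[w]=\lim_{j\to\infty}(2\gamma x_j/\pi-2j)$$
whenever the limit exists. Thus $L(m,g)=L[u]$. We use Sturm's comparison theorem in the following form.

**(S)** *Let $w_i''+Q_iw_i=0$ on $(1,\infty)$, with $Q_1\le Q_2$. Suppose that each $w_i$ is $(x-1)^{(1+m)/2}$ times a function analytic and nonzero at 1, and that $L[w_i]$ exists. Then $L[w_2]\le L[w_1]$.*

Indeed $W(w_1,w_2)\to0$ at 1. The usual proof therefore applies with 1 as a common zero, and the $j$-th zero of $w_2$ is at most that of $w_1$.

**Derivatives of $L$.** Put $w=u/A$, and let a dot denote $\partial_g$ or $\partial_m$. Then $W(w,\dot w)'=-\dot Qw^2$. Cauchy's estimates give $\dot E,\dot E'\to0$ at $+\infty$, so $W(w,\dot w)\to\pi\gamma\dot L/2$ there.

At $x=1$, the expression $W(w,\dot w)=A^{-2}u^2(\dot u/u)'$ tends to 0, except for $\partial_m$ at $m=0$. In that case it tends to $A^{-2}$, and $\dot Q=0$. Therefore
$$\partial_gL=\frac2{\pi\gamma}\int_1^\infty\frac{w^2\,dx}{x^2-1},\qquad \partial_mL=\frac{4m}{\pi\gamma}\int_1^\infty\frac{w^2\,dx}{(x^2-1)^2}\quad(m>0),$$
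and
$$\mu(g)=\partial_mL(0,g)=\frac2{\pi\gamma A(0,g)^2}.\tag{7}$$
All three quantities are positive.

**Proof of Theorem 2(a).** Let $g=g_l^m$ with $l=m+n$. Then $v$ is entire, with parity $(-1)^n$. Continuing $u$ through the upper half-plane gives $u(-x)=-e^{i\pi l}u(x)$ for $x>1$. Evaluating the Wronskian at $-\infty$ gives
$$W(u,E)=-A\gamma e^{i\pi l}e^{-i\pi L/2}.$$
Comparison with (6) shows that $L-l\in2\mathbb Z$.

For fixed $n$, the eigenvalue is continuous in $(m,\gamma)$. Indeed it is locally bounded by (2), and any limit of such eigenvalues is an eigenvalue whose eigenfunction again has $n$ zeros. So $L-l$ depends only on $n$.

Take $m=1$, $g=0$ and $\gamma=(n+1)\pi/2$. Then $Q=\gamma^2$, and $u$ is a multiple of $\sin\gamma(x-1)$. This vanishes at $\pm1$ and has $n$ zeros in between, so $g_{n+1}^1=0$. Its zeros in $(1,\infty)$ give $L=2\gamma/\pi=n+1=l$. ∎

## 3. Proof of Theorem 2(b) and (c)

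In this section $m=0$.

**Slepian's eigenvalues.** For $g=g_l^0$, Slepian and Pollak [10] show that
$$\int_{-1}^1e^{i\gamma xt}v(t)\,dt=\tau_lv(x)\quad(x\in\mathbb R),\qquad\mu_l=\frac\gamma{2\pi}|\tau_l|^2 .$$
Integration by parts gives
$$\tau_lv(x)=\frac{e^{i\gamma x}-(-1)^le^{-i\gamma x}}{i\gamma x}+O(x^{-2}).$$
Hence $A=2/(\gamma|\tau_l|)$, and (7) gives $\mu(g_l^0)=\mu_l$.

**A formula on the imaginary axis.** The function $f(y)=E(iy)$ is the real solution of
$$f''=q_gf,\qquad q_g=\gamma^2+\frac g{1+y^2}+\frac1{(1+y^2)^2},\qquad f\sim e^{-\gamma y}\quad(y\to\infty).$$

**Lemma 5.** $D(g):=\dfrac{1-\mu(g)}{\mu(g)}=-\dfrac{f(0)f'(0)}\gamma$.

*Proof.* Near 1 there is a second solution
$$\tilde u=(x^2-1)^{1/2}\big(\tfrac12v\log(x-1)+h\big),$$
with $h$ real analytic, and $W(u,\tilde u)=1$. Write $E=c_1u+c_2\tilde u$. By (6), $|c_2|=A\gamma$.

The flux $\operatorname{Im}(\bar EE')$ is constant on $(1,\infty)$ and on $(-1,1)$. On the first interval it equals $\operatorname{Im}(\bar c_1c_2)=\gamma$.

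Let $u_0,\tilde u_0$ be the real solutions for $x<1$ obtained by replacing $x^2-1$ and $x-1$ by their absolute values. Then $W(u_0,\tilde u_0)=-1$. Continuation above 1 gives $E=i(c_1+i\pi c_2/2)u_0+ic_2\tilde u_0$. The flux on $(-1,1)$ is therefore
$$-\operatorname{Im}\big(\overline{(c_1+i\pi c_2/2)}\,c_2\big)=-\gamma+\frac\pi2A^2\gamma^2=\gamma\Big(\frac1\mu-1\Big).$$
At $x=0$ the flux equals $-f(0)f'(0)$. ∎

**Lemma 6.** *Let $q_1\le q_2$ be continuous on $[0,\infty)$, with $q_i-\gamma^2$ integrable. Let $f_i''=q_if_i$ with $f_i\sim e^{-\gamma y}$, and put $D_i=-f_i(0)f_i'(0)/\gamma$. If $f_1>0$ and $D_1>0$, then $D_2\ge D_1$.*

*Proof.* We have $W(f_1,f_2)'=(q_2-q_1)f_1f_2$, and $W(f_1,f_2)\to0$ at infinity. On the largest half-line where $f_2>0$, it follows that $W\le0$, so $f_2/f_1$ decreases to 1. Thus $f_2\ge f_1$ there, and the half-line is all of $[0,\infty)$. At 0, the inequality $W\le0$ reads $-f_2'/f_2\ge-f_1'/f_1>0$. Multiply this by $f_2^2\ge f_1^2$. ∎

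Let $g\ge-\gamma^2$. Then $q_g>0$, so $f>0>f'$. Hence $D>0$ and $0<\mu<1$. By Lemma 6, $\mu$ is nonincreasing. It is analytic and nonconstant, so it is strictly decreasing. This proves (b).

For (c), put $\rho=-f'/f>0$. Then $\rho'=\rho^2-q_g$ and $\rho\to\gamma$, so
$$\log D=2\int_0^\infty(\rho-\gamma)\,dy+\log\frac{\rho(0)}\gamma=\int_0^\infty\Big(\rho+\frac{q_g}\rho-2\gamma\Big)dy .$$
For $g>0$, the last expression gives
$$\log D\ge2\int_0^\infty\Big(\sqrt{\gamma^2+\frac g{1+y^2}}-\gamma\Big)dy\ge\frac{\pi g}{2\sqrt{\gamma^2+g}} .$$
For an upper bound, integrate $q_g-\gamma^2\ge2\gamma(\rho-\gamma)-\rho'$ and use $\rho(0)-\gamma\ge\gamma\log(\rho(0)/\gamma)$. This gives
$$\gamma\log D\le\int_0^\infty(q_g-\gamma^2)\,dy=\frac{\pi(2g+1)}4 .$$
Finally,
$$0<2-k=2(1-\mu(g_-))+2\mu(g_+)<2D(g_-)+2/D(g_+).\qquad∎$$

## 4. Univalent Liouville maps

Let $m>0$ and $\lambda>m^2-\gamma^2$. Then
$$P=\gamma^2\frac{(x^2-\alpha^2)(x^2-\beta^2)}{(x^2-1)^2},\qquad0<\alpha<1<\beta .$$
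With $I=I(m,\lambda)$ and $\eta=\eta(m,\lambda)$, put
$$P_C(\zeta)=1-\frac{2\eta}\zeta-\frac{m^2}{4\zeta^2}=\frac{(\zeta-\zeta_-)(\zeta-\zeta_+)}{\zeta^2},\qquad\zeta_-<0<\zeta_+ .$$
Set $X_1=\pi I/2$ and $X_2=\pi(I+m)/2$. Define three Schwarz–Christoffel integrals:
$$\xi(x)=\int_0^x\sqrt P,\qquad\xi_C(\zeta)=X_1+\int_{\zeta_-}^\zeta\sqrt{P_C},\qquad\xi_W(\omega)=\int_0^\omega\sqrt{2I-s^2}\,ds .$$
The domain of $\xi_C$ is the upper half-plane. The domain of $\xi$ and $\xi_W$ is the first quadrant.

In each case we take the branch of the root with positive real part. Such a branch exists for $P$ because
$$\arg P=\arg\frac{x^2-\beta^2}{x^2-1}-\arg\frac{x^2-1}{x^2-\alpha^2}$$
is a difference of two angles in $(0,\pi)$. The same argument applies to $P_C$, and $2I-s^2$ lies in the lower half-plane. A holomorphic function on a convex domain whose derivative has positive real part is injective. So all three maps are univalent, and their images are found by following the boundary.

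**The map $\xi$.** The positive imaginary axis maps onto itself. On the intervals $(0,\alpha)$, $(\alpha,1)$, $(1,\beta)$, $(\beta,\infty)$, the argument of $\sqrt P$ is $0$, $-\pi/2$, $\pi/2$, $0$ respectively. The image thus runs from 0 to $X_1$ and then vertically down to infinity.

The residue of $\sqrt P$ at 1 is $im/2$, so the image returns upwards along $\operatorname{Re}\xi=X_2$. It then runs horizontally to the right. Since $\sqrt P-\gamma=O(x^{-2})$, the function $\xi-\gamma x$ has a single limit at infinity, which we compute on the imaginary axis. We get
$$\xi(x)=\gamma x+i\pi\eta+o(1),\qquad\xi(\beta)=X_2+i\pi\eta .\tag{8}$$

**The map $\xi_C$.** The boundary comes from $-\infty$ along the real axis to $X_1$ and goes vertically down. The residue at 0 is again $im/2$, so it returns along $\operatorname{Re}\xi_C=X_2$ and then runs to the right. Since $\xi_C=\zeta-\eta\log\zeta+\text{const}+o(1)$ at infinity, the last side has height $\pi\eta$. Hence $\xi_C(\zeta_+)=\xi(\beta)$.

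**The map $\xi_W$.** The positive imaginary axis maps onto itself. The image of the positive real axis runs from 0 to $X_1$ and then vertically down.

In coordinates $X+iY$, the images of $\xi_C$, $\xi$ and $\xi_W$ are therefore
$$\Omega_C=\{X\le X_1,\ Y>0\}\cup\{X_1<X<X_2\}\cup\{X\ge X_2,\ Y>\pi\eta\},$$
$$\Omega=\Omega_C\cap\{X>0\},\qquad\Omega_W=\{X>0,\ Y>0\}\cup\{X>X_1\}.$$
In particular $\Omega\subset\Omega_C\cap\Omega_W$.

**Lemma 7.**

*(i) The map $\zeta=\xi_C^{-1}\circ\xi$ extends univalently to $\operatorname{Re}x>0$. It is real and increasing on $(0,\infty)$, with $\zeta(1)=0$, $\zeta(\beta)=\zeta_+$ and $\zeta(\infty)=\infty$. It satisfies $\zeta'^2P_C(\zeta)=P$.*

*(ii) The map $\omega=\xi_W^{-1}\circ\xi$ extends to an odd univalent function on $\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$.*

*Proof.* The map $\zeta$ sends the quadrant injectively into the upper half-plane. By the boundary correspondences above, it extends continuously to $(0,\infty)$ with real, strictly increasing values. The lower end of the channel $X_1<X<X_2$ corresponds to $x=1$ and to $\zeta=0$. Schwarz reflection gives (i).

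The map $\omega$ sends the quadrant injectively into itself. It maps the positive imaginary axis monotonically onto itself, and $[0,1)$ monotonically onto $[0,\infty)$. Reflection in both axes gives (ii). ∎

Write $\{f,x\}=f'''/f'-\frac32(f''/f')^2$ for the Schwarzian derivative. It satisfies
$$\{f,x\}=\{f,s\}\Big(\frac{ds}{dx}\Big)^2+\{s,x\},\qquad\{\log f,x\}=\{f,x\}+\frac{f'^2}{2f^2}.$$

Let $H$ be univalent in the unit disc, and write $\log\frac{H(s)-H(\sigma)}{s-\sigma}=\sum c_{jk}s^j\sigma^k$. The Grunsky inequalities [20, §4.3] say that the matrix $(\sqrt{jk}\,c_{jk})_{j,k\ge1}$ has norm at most 1 on $\ell^2$. Apply this to the vectors $(\sqrt j\,s^{j-1})$ and $(\sqrt k\,\sigma^{k-1})$. It follows that
$$G(s,\sigma):=\frac{H'(s)H'(\sigma)}{(H(s)-H(\sigma))^2}-\frac1{(s-\sigma)^2}\quad\text{satisfies}\quad|G(s,\sigma)|\le\frac1{(1-|s|^2)(1-|\sigma|^2)} .\tag{9}$$
On the diagonal, $6G(s,s)=\{H,s\}$.

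**Lemma 8.** *If $\zeta$ is univalent in $\operatorname{Re}x>0$ and $\zeta(1)=0$, then for $x>1$*
$$\Big|\frac12\{\log\zeta,x\}-\frac1{(x^2-1)^2}\Big|\le\frac1{x^2-1}.$$

*Proof.* Put $x=(1+s^2)/(1-s^2)$. Then $H(s)=\sqrt{\zeta(x(s))}$ is the square-root transform of a univalent function, so it is odd and univalent in the disc. For $0<s<1$,
$$\{\log H,s\}-\{\log s,s\}=\{H,s\}+\frac{H'^2}{2H^2}-\frac1{2s^2}=6G(s,s)+2G(s,-s).$$
By (9), this has modulus at most $8/(1-s^2)^2$. Also $\{\log s,x\}=2/(x^2-1)^2$. By the chain rule, the quantity to be estimated is at most
$$\frac4{(1-s^2)^2}\Big(\frac{ds}{dx}\Big)^2=\frac{(1-s^2)^2}{4s^2}=\frac1{x^2-1}.\qquad∎$$

## 5. Proof of Theorem 1

First let $m>0$, and put $z=m/2+i\eta$. The regular Coulomb function $F$ solves
$$F''+\Big(P_C+\frac1{4\zeta^2}\Big)F=0,$$
and is $\zeta^{(1+m)/2}$ times an entire function positive at 0. By [21, §§13.7, 33.2, 33.10], as $\zeta\to+\infty$ we have $(F,F')=(\sin\Theta,\cos\Theta)+o(1)$, locally uniformly in the parameters, where
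$$\Theta=\zeta-\eta\log2\zeta-\frac{\pi(m-1)}4+\operatorname{Im}\log\Gamma(\tfrac12+z).$$
At the $j$-th positive zero of $F$, $\Theta=j\pi+o(1)$. This holds for $(m,\eta)=(1,0)$, where $F=\sin\zeta$, and hence for all parameters by continuity.

Let $\zeta(x)$ be the map of Lemma 7(i). By Liouville's formula, $u_*=\zeta'^{-1/2}F(\zeta)$ solves $u_*''+Q_*u_*=0$ on $(1,\infty)$, with
$$Q_*=P+\frac{\zeta'^2}{4\zeta^2}+\frac12\{\zeta,x\}=P+\frac12\{\log\zeta,x\}.$$
Since $Q_{m,\lambda}=P+(x^2-1)^{-2}$, Lemma 8 gives $Q_{m,\lambda+1}\le Q_*\le Q_{m,\lambda-1}$.

We now compute $L[u_*]$. With $T=\zeta^2-2\eta\zeta-m^2/4$, differentiation verifies that for $\zeta\ge\zeta_+$
$$\int_{\zeta_+}^\zeta\sqrt{P_C}=\sqrt T-\eta\log\frac{\zeta-\eta+\sqrt T}{|z|}-\frac m2\arccos\frac{m^2/4+\eta\zeta}{|z|\,\zeta}.$$
Since $\arccos(\eta/|z|)=\pi/2-\arg z$, as $\zeta\to\infty$ this equals
$$\zeta-\eta\log2\zeta-\frac{\pi m}4+\operatorname{Im}(z\log z-z)+o(1).$$
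At $\zeta=\zeta(x)$ the same integral equals $\xi(x)-\xi(\beta)=\gamma x-X_2+o(1)$, by (8). Hence
$$\Theta=\gamma x-\frac\pi2(I+m)+\frac\pi4+\operatorname{Im}R(z)+o(1).$$
Thus $L[u_*]=I+m-\frac12-\frac2\pi\operatorname{Im}R(z)$, and (S) gives
$$L(m,\lambda-1)\le I+m-\frac12-\frac2\pi\operatorname{Im}R(z)\le L(m,\lambda+1).\tag{10}$$
All three terms are continuous as $m\downarrow0$, so (10) also holds for $m=0$.

If $\lambda$ solves (3), the middle term of (10) is $l=L(m,g_l^m)$. Since $\partial_gL>0$, we get $|g_l^m-\lambda|\le1$.

For existence, note that $I\to0$ as $\lambda\downarrow m^2-\gamma^2$ and $I\to\infty$ as $\lambda\to\infty$. The correction term in (3) has modulus at most $(\log2)/\pi<1/4$. The intermediate value theorem gives a solution. ∎

**The error does not tend to zero.** Take $m=0$ and $\gamma=\frac\pi2(l+\frac12)$, so that $\lambda=0$ solves (3). The function $w=\sqrt{x-1}\,J_0(\gamma(x-1))$ has $L[w]=l$. It solves the equation with coefficient $\gamma^2+\frac14(x-1)^{-2}$, which is at least $Q_{0,-1/4}$. By (S), $g_l^0\le-1/4$.

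**Recovering the result of [1].** The functions $I$ and $\eta$ are multiplied by $c$ under $(m,\lambda,\gamma)\mapsto(cm,c^2\lambda,c\gamma)$. The number $z$ vanishes only at $(m,\lambda)=(0,0)$, and $R(z)=O(1/|z|)$. For points $(m,g)\in\Sigma$ with $(m/\gamma,g/\gamma^2)$ in a compact set of regular values, Theorem 1 therefore gives
$$I(|m|,g)=l-|m|+\tfrac12+O(1/\gamma).$$
By the definition of $I$ and (8),
$$\frac\pi2I=\int_0^\alpha\sqrt P,\qquad\frac\pi2(I+|m|)=\gamma\beta-\int_\beta^\infty(\sqrt P-\gamma).$$
As $m\to0$, the root $\alpha$ stays away from 1 if $\lambda<0$, and $\beta$ stays away from 1 if $\lambda>0$. So $I$ is analytic across the negative half of the axis, and $I+|m|$ is analytic across the positive half. The two charts differ by $m$ on the right and by $-m$ on the left, which gives index 2.

## 6. Proof of Theorem 4

Define an odd increasing function $t(y)$ by
$$\int_0^{t}\sqrt{2I+s^2}\,ds=\int_0^y\sqrt{P(is)}\,ds .\tag{11}$$
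For $m>0$ we have $t(y)=-i\omega(iy)$. By Lemma 7(ii), $t(2s/(1-s^2))$ is univalent in the disc $|s|<1$. For real $y=2s/(1-s^2)$,
$$\{s,y\}=-\frac3{2(1+y^2)^2},\qquad\frac{ds/dy}{1-s^2}=\frac1{2\sqrt{1+y^2}} .$$
The diagonal case of (9) thus gives
$$\Big|\{t,y\}+\frac3{2(1+y^2)^2}\Big|\le\frac3{2(1+y^2)} .\tag{12}$$
By (11), $t$ and its derivatives are continuous in $m$. So (12) also holds for $m=0$ and every $\lambda>-\gamma^2$. From now on $m=0$.

Let $V(t)=U(I,\sqrt2\,t)$, where $U$ is the parabolic cylinder function. It solves $V''=(2I+t^2)V$ and is positive for $t\ge0$. By [21, §§12.2, 12.9] and the duplication formula,
$$V\sim(\sqrt2\,t)^{-I-1/2}e^{-t^2/2}\quad(t\to\infty),\qquad-V(0)V'(0)=\frac{\sqrt\pi}{\Gamma(I+\frac12)} .$$
As $y\to\infty$, (11) gives $t'\sim\gamma/t$ and
$$\frac{t^2}2+I\log(\sqrt2\,t)-\frac12(I\log I-I)=\gamma y+\pi\eta+o(1).$$
It follows that the positive function
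$$f_*=(\sqrt2\,\gamma)^{1/2}\,e^{\pi\eta+(I\log I-I)/2}\;t'^{-1/2}\,V(t)$$
satisfies $f_*\sim e^{-\gamma y}$. Since $t''(0)=0$,
$$-\frac{f_*(0)f_*'(0)}\gamma=\frac{\sqrt{2\pi}\,e^{2\pi\eta+I\log I-I}}{\Gamma(I+\frac12)}=e^{\Phi(\lambda)} .$$

By Liouville's formula, $f_*''=q_*f_*$ with $q_*=P(iy)-\frac12\{t,y\}$. By (12),
$$|q_*-q_\lambda|\le\frac1{4(1+y^2)^2}+\frac3{4(1+y^2)}\le\frac1{1+y^2}.$$
Thus $q_{\lambda-1}\le q_*\le q_{\lambda+1}$. Lemmas 5 and 6, applied with $\lambda=g\pm1$, prove (4).

To prove (5), put $\chi=\lambda+\gamma^2$ and $\varepsilon=\log\gamma/\gamma$. For $\chi\ge1$, splitting the integral at $y=1$ gives
$$2\pi\,\partial_\lambda\eta=\int_0^\infty\frac{dy}{\sqrt{(1+y^2)(\chi+\gamma^2y^2)}}\le\frac{\operatorname{arsinh}\gamma+1}\gamma=O(\varepsilon).$$
Let $K$ be the complete elliptic integral of the first kind, and put $1-\kappa^2=|\lambda|/\max(\gamma^2,\chi)$. For $\lambda\ne0$,
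$$0<\partial_\lambda I=\frac{K(\kappa)}{\pi\max(\gamma,\sqrt\chi)}\le\frac C\gamma\log\Big(2+\frac{\gamma^2}{|\lambda|}\Big),$$
with $C$ absolute. So $I$ varies by $O(\varepsilon)$ on every interval of length at most 4.

By (3), $I(0,\lambda_l)>1/4$, whereas $I\to0$ as $\chi\to0$. For large $\gamma$, uniformly in $l$, we therefore have $\chi\ge1$ and $I\ge1/5$ throughout $[\lambda_l-2,\lambda_l+2]$. Since $R'$ is bounded on $[1/5,\infty)$, $\Phi$ varies by $O(\varepsilon)$ on this interval. Theorem 1, the monotonicity of $D$, and (4) give
$$\Phi(\lambda_l-2)\le\log D(g_l^0)\le\Phi(\lambda_l+2).$$
As $D(g_l^0)=(1-\mu_l)/\mu_l$, this proves (5). ∎

## 7. Proof of Theorem 3

**Part (a).** The first interlacing inequality is in (2). The second follows from $L(m+1,g_{l+1}^m)>L(m,g_{l+1}^m)=l+1$ and Theorem 2(a).

Let $g=g_l^0\ne0$, with eigenfunction $v$. Put $p=1-x^2$, $h=g+\gamma^2p$ and $r=\gamma^2/|g|$. The function $\phi=pv'$ satisfies $\phi'=-hv$, and so $(\phi'/h)'+\phi/p=0$. Where $h\ne0$, the function $w=\phi/\sqrt{|h|}$ therefore solves
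$$w''+\Big(\gamma^2+\frac{g-\delta(x)}p\Big)w=0,\qquad\delta=\frac{3\gamma^4x^2p}{h^2}+\frac{\gamma^2p}h .$$
The coefficient is $Q_{1,g-\delta(x)}$, and $w$ has simple zeros at $\pm1$. Put $\sigma=\gamma^2p/h$.

*Suppose $g<0$.* Then $r\ge1$ by (2). On $(1,\infty)$ we have $h<0$ and $0<\sigma<1$, and
$$-\delta=3(r-1)\sigma(1-\sigma)+2\sigma\le2r .$$
Since $\phi(1)=0$ and $\phi'=-hv$, Rolle's theorem shows that the $j$-th zero of $w$ lies between the $j$-th and $(j+1)$-th zeros of $v$. By (6) it is asymptotically their midpoint. Hence $L[w]=l+1$. Now (S) gives $l+1\le L(1,g+2r)$, that is, $g_{l+1}^1\le g+2r$.

*Suppose $g>0$.* Then $l\ge1$ by (2). On $(-1,1)$ we have $h>0$ and $0<\sigma<1$, and
$$\delta=r\big(3x^2\sigma(1-\sigma)+p(1-\sigma)\big)<r .$$
Since $\phi(\pm1)=0$ and $\phi'$ has $l$ zeros in $(-1,1)$, the function $w$ has at most $l-1$ zeros there. The eigenfunction for $g_l^1$ has $l$ nodal intervals. If $g_l^1\le g-r$, Sturm's theorem would put a zero of $w$ inside each of them, which is impossible. This proves (a).

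**Part (b).** Let $\gamma\ge4$. Interlacing gives $0<\nu_l<1$ for all $l$. For $j\ge\gamma^2$, (2) gives $g_{j+1}^0>\gamma^2$ and $g_{j+1}^0-g_j^0\ge2j+2-\gamma^2>4$. Part (a) then gives $\nu_j<1/4$.

For $\nu_0$ we use Barta's test-function method. Let $\mathcal H$ be the operator on the left of (1) plus $\gamma^2$, with eigenvalues $\chi_l^m=g_l^m+\gamma^2$. If a test function $\varphi$ has the same signs as an eigenfunction $\psi$, the eigenvalue is the average of $\mathcal H\varphi/\varphi$ with weight $\varphi\psi$.

Put $s=x^2$, $\varphi_0=\exp(-as/2-bs^2/4)$ and $B=\gamma^2-(1-s)(a+bs)^2$. Direct differentiation gives the following table.

| Eigenvalue | $\varphi$ | $\mathcal H\varphi/\varphi$ |
|---|---|---|
| $\chi_0^0$ | $\varphi_0$ | $a+s\,[B+3b-3a-5bs]$ |
| $\chi_1^0$ | $x\varphi_0$ | $3a+2+s\,[B+5b-5a-7bs]$ |
| $\chi_1^1$ | $\sqrt{1-x^2}\,\varphi_0$ | $a+2+s\,[B+3b-5a-7bs]$ |

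In the first two rows take $b=a/2$, so that $B\ge\gamma^2-a^2+\frac34(as)^2$, and minimise over $as$.

- In the first row take $a=\gamma-1$. The bracket is at least $\frac a2+1-\frac{25}{12}>0$. Hence $\chi_0^0\ge\gamma-1$.
- In the second row take $a=\gamma-\frac53$. The bracket is at least $\frac{5a}6+\frac{25}9-\frac{49}{12}>0$. Hence $\chi_1^0\ge3(\gamma-1)$.

In the third row take $a=(3\gamma-7)/2$ and $b=(\gamma^2-5a)/4$, both positive. The bracket equals $(1-s)\big(7b-(a+bs)^2\big)$. It is negative for $s<1$, because
$$8(a^2-7b)=4\gamma^2+21\gamma-147\ge1\qquad(\gamma\ge4).$$
Hence $\chi_1^1<a+2=\frac32(\gamma-1)$.

Together these give $4\chi_1^1<6(\gamma-1)\le\chi_1^0+3\chi_0^0$, which is the inequality $\nu_0>3/4$. ∎
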